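\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Ash}{\mathbb{A}_\mathrm{sh}}
\newcommand{\lsh}{\ell_\mathrm{sh}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Soft crawlers with a speed limit:\\ a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

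\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Gidoni's existence and uniqueness theorem for rate-independent soft crawlers with time-dependent friction. We impose a bound on the velocity and solve the constrained problem by minimizing a convex functional. A scalar differential inequality then shows that the constraint exerts no force.

The proof needs neither the reduction to the space of shapes nor an existence theorem for coercive systems. It allows infinite values of the dissipation potential, and so it also gives Gidoni's theorem for time-independent friction.
\end{abstract}

\section{Introduction}

Dry friction depends on the direction in which a body slides, but not on its speed. The slow motion of an elastic body on a rough surface is therefore \emph{rate-independent}, and is modelled by the inclusion
\begin{equation}\label{eq:RIS}
0\in \partial_{\dot x}\RR(t,\dot x(t))+D_x\EE(t,x(t)).
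\end{equation}
Here $\EE$ is the stored energy, and the dissipation potential $\RR$ is convex and positively homogeneous of degree one in the velocity. For coercive quadratic energies the Cauchy problem is well understood \cite{HeiMie,Mie,Mor}.

In \cite{Gid}, Gidoni used \eqref{eq:RIS} to describe \emph{crawling locomotion}. The energy of a crawler depends only on its shape, so it gives no control on translations, which are the motions one wants to compute. His main result \cite[Theorem 4.3]{Gid} states that friction can make up for this: under suitable conditions on $\RR$, each admissible initial state gives rise to exactly one Lipschitz solution. A companion result \cite[Theorem 2.2]{Gid} covers potentials that are independent of time but may take the value $+\infty$.

\medbreak

This paper gives one short proof of both results. Inclusion \eqref{eq:RIS} says that the velocity maximizes the \emph{net power}, that is, the power of the elastic forces minus the dissipation rate. We first ask only that it do so within a bounded set of velocities. This speed limit supplies the compactness that the energy lacks. If the maximal net power is positive, then by homogeneity the crawler moves at full speed, and it relaxes at least as fast as the data can load it. Hence the maximal net power, which starts at zero, stays at zero. By homogeneity again, the limit can then be removed.

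The argument is carried out in Section \ref{sec:theory}, with Theorem \ref{th:main}. In Section \ref{sec:cor} we check that it contains both of Gidoni's theorems. Section \ref{sec:ex}, which is not needed for the proofs, illustrates the assumptions with three examples.

\paragraph{Shape reduction and earlier proofs}
The proof of \cite[Theorem 4.3]{Gid} has three stages. First, $\RR$ is minimized over translations, and three lemmas \cite[Lemmas 2.3, 2.4, 4.4]{Gid} transfer the hypotheses to the reduced problem. Second, that problem is solved by quoting the well-posedness theorem of Heida and Mielke \cite{HeiMie}. Third, the translation is recovered by the direct method, applied to a truncated minimizing sequence. Later work on finite-dimensional crawlers keeps the reduction and writes the reduced problem as a sweeping process \cite{ColGid,CGV}, or obtains solutions, for more general energies, through a vanishing-inertia limit \cite{GidRiv}. We know of no other proof in the generality of \cite{Gid}.

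Our proof has no counterpart of the first two stages. A minimization comparable to the third stage produces shape and translation together, and no theorem on evolution problems is quoted.

\paragraph{Speed limits and null-minimization}
The ingredients have well-known ancestors. The speed limit is a dual form of Thibault's device of replacing the normal cone in a sweeping process by a multiple of the subdifferential of the distance function, and then showing that the distance remains zero \cite{Thi,HJT}. Evolutions with a semidefinite quadratic energy and velocities in a bounded convex set were solved by Adly, Haddad and Thibault \cite[Theorem 5.1]{AHT}. Describing solutions as the zeros of a non-negative functional is the principle of Brezis--Ekeland \cite{BreEke} and Nayroles \cite{Nay}. Stefanelli developed it for doubly nonlinear and rate-independent problems \cite{Ste1,Ste2}; see \cite{GarVil,PRS} for recent related work. Our test curves are Euler polygons. The uniqueness argument is not new: it is the usual monotonicity estimate, followed by the observation in \cite{Gid} that the velocity minimizes the dissipation for its own shape change.

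What we add is the combination of these ideas, with a speed limit adapted to the dissipation, which lets us work directly on the non-coercive problem.

\section{Crawling with a speed limit}\label{sec:theory}

\subsection{The abstract model}\label{sec:model}

Let $X$ and $Z$ be real Hilbert spaces, of displacements and of shapes, and let $\sigma\colon X\to Z$ be a bounded linear operator. The energy is
\begin{equation}\label{eq:energy}
\EE(t,x)=\scal{\Ash\sigma x}{\sigma x}-\scal{\lsh(t)}{\sigma x},
\end{equation}
where $\lsh\colon[0,T]\to Z^*$ is Lipschitz and $\Ash\colon Z\to Z^*$ is bounded, linear, symmetric and positive definite. As usual, the last condition means that $\scal{\Ash z}{z}\geq a\norm{z}_Z^2$ for some $a>0$ (cf.~Example \ref{ex:definite}).

On $\RR\colon[0,T]\times X\to[0,+\infty]$ we assume the following, for some $\Psi\colon X\to[0,+\infty]$ and some constants $\alpha,c>0$ and $\Lambda\geq0$.
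\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} The functions $\Psi$ and $\RR(t,\cdot)$, $t\in[0,T]$, are convex, lower semicontinuous, positively homogeneous of degree one, and vanish at $0$.
\item\label{R2} For all $s,t\in[0,T]$ we have $\Psi\leq\RR(t,\cdot)\leq\alpha\Psi$ and
\[
\abs{\RR(t,u)-\RR(s,u)}\leq\Lambda\abs{t-s}\Psi(u)\qquad\text{whenever }\Psi(u)<+\infty.
\]
\item\label{R3} For all $u\in X$ we have $\norm{u}_X\leq c\,\bigl(\norm{\sigma u}_Z+\Psi(u)\bigr)$.
\end{enumerate}
A \emph{solution} is an absolutely continuous curve $x\colon[0,T]\to X$ that satisfies \eqref{eq:RIS} almost everywhere. A point $x_0\in X$ is \emph{admissible} if $-D_x\EE(0,x_0)\in\partial_{\dot x}\RR(0,0)$.

We give $Z$ the equivalent scalar product $(z,w)=2\scal{\Ash z}{w}$, with norm $\abs{\cdot}$, and define $p(t)\in Z$ by $(p(t),\cdot)=\lsh(t)$. Let $L>0$ be a Lipschitz constant of $p$ in this norm. The \emph{net power} of a velocity $u\in X$ is
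\begin{equation}\label{eq:P}
P(t,x,u):=-\scal{D_x\EE(t,x)}{u}-\RR(t,u)=\bigl(p(t)-\sigma x,\sigma u\bigr)-\RR(t,u).
\end{equation}
It is positively homogeneous of degree one in $u$. By the definition of the subdifferential, \eqref{eq:RIS} is the same as
\begin{equation}\label{eq:max}
P(t,x(t),u)\leq P(t,x(t),\dot x(t))\qquad\text{for every }u\in X,
\end{equation}
and $x_0$ is admissible if and only if $P(0,x_0,\cdot)\leq0$.

Besides basic integration theory for curves in a Hilbert space, we use only the \emph{direct method}, in the following form \cite[Corollary 3.23]{Bre}: a convex, lower semicontinuous, real function on a non-empty, bounded, closed, convex subset of a Hilbert space attains its minimum.

\subsection{Existence and uniqueness of the solution}

Uniqueness will follow from this form of Gidoni's condition.
\begin{enumerate}[label=\textup{(U)}]
\item\label{U} For almost every $t$ the following holds: on each fibre $\sigma^{-1}(w)$, $w\in Z$, the function $\RR(t,\cdot)$ attains a finite minimum at no more than one point.
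\end{enumerate}

\begin{theorem}\label{th:main}
In the setting of Section \ref{sec:model}, for every admissible $x_0$ there is a Lipschitz solution of \eqref{eq:RIS} with $x(0)=x_0$. All solutions starting at $x_0$ have the same shape $\sigma x$. If \ref{U} holds, they coincide.
\end{theorem}

\begin{proof}
We fix the speed limit by setting
\begin{gather*}
S=\abs{p(0)-\sigma x_0}+LT,\qquad M=(1+S)(L+\Lambda S),\\
K=\{u\in X:\ \abs{\sigma u}+\Psi(u)\leq M\}.
\end{gather*}
The set $K$ is closed and convex, contains $0$, and is bounded by \ref{R3}. By the direct method we can define
\[
G(t,x):=\max_{u\in K}P(t,x,u)\geq0.
\]
The next lemma solves \eqref{eq:max} with $K$ in place of $X$. Its proof follows the present one.

\begin{lemma}\label{lem:limited}
There is a Lipschitz curve $x\colon[0,T]\to X$ with $x(0)=x_0$ such that $g(t):=G(t,x(t))$ is Lipschitz and, for almost every $t$,
\begin{equation}\label{eq:limited}
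\dot x(t)\in K\qquad\text{and}\qquad P(t,x(t),\dot x(t))=g(t).
\end{equation}
\end{lemma}

\emph{Existence.} Take this curve and write $z=\sigma x$ and $\Sigma=p-z$. We show that $g\equiv0$. Since $g\geq0$, \eqref{eq:limited} gives $0\leq\Psi(\dot x)\leq\RR(t,\dot x)\leq(\Sigma,\dot z)$ almost everywhere. Hence
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\abs{\Sigma}^2=(\Sigma,\dot p)-(\Sigma,\dot z)\leq L\abs{\Sigma},
\]
so that $\abs{\Sigma(t)}\leq\abs{\Sigma(0)}+Lt\leq S$. It follows that
\begin{equation}\label{eq:cone}
\Psi(\dot x)\leq S\abs{\dot z}\qquad\text{almost everywhere.}
\end{equation}

Fix $t\in(0,T)$ at which $g$, $p$, $x$ are differentiable and \eqref{eq:limited}, \eqref{eq:cone} hold. For $s<t$ we have $g(s)\geq P(s,x(s),\dot x(t))$, and so by \ref{R2}
\[
g(t)-g(s)\leq\bigl(\Sigma(t)-\Sigma(s),\dot z(t)\bigr)+\Lambda(t-s)\Psi(\dot x(t)).
\]
Dividing by $t-s$ and letting $s\uparrow t$, we obtain at time $t$
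\begin{equation}\label{eq:key}
\dot g\leq(\dot p-\dot z,\dot z)+\Lambda S\abs{\dot z}\leq\bigl(L+\Lambda S-\abs{\dot z}\bigr)\abs{\dot z}.
\end{equation}
Suppose that $g(t)>0$. Then $\lambda\dot x(t)\notin K$ for all $\lambda>1$, because this velocity has net power $\lambda g(t)>g(t)$. Thus the speed limit is attained:
\[
M=\abs{\dot z(t)}+\Psi(\dot x(t))\leq(1+S)\abs{\dot z(t)}.
\]
This says that $\abs{\dot z(t)}\geq L+\Lambda S$, and \eqref{eq:key} gives $\dot g(t)\leq0$.

We have shown that $g\dot g\leq0$ almost everywhere, so $g^2$ is non-increasing. Admissibility gives $g(0)=0$, hence $g\equiv0$. Therefore, for almost every $t$,
\[
P(t,x(t),u)\leq0=P(t,x(t),\dot x(t))\qquad\text{for every }u\in K.
\]
This extends to every $u\in X$: either $u$ has a positive multiple in $K$, or $\Psi(u)=+\infty$ and the left-hand side is $-\infty$. So \eqref{eq:max} holds, and $x$ is a solution.

\medbreak
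\emph{Uniqueness.} Let $x_1,x_2$ be solutions starting at $x_0$, and let $z_i=\sigma x_i$. Taking $u=0$ in \eqref{eq:max} shows that $\RR(t,\dot x_i)$ is finite almost everywhere. We add \eqref{eq:max} for $x_1$, with $u=\dot x_2$, to \eqref{eq:max} for $x_2$, with $u=\dot x_1$. The terms with $\RR$ and $p$ cancel, leaving
\[
(z_1-z_2,\dot z_1-\dot z_2)\leq0\qquad\text{almost everywhere.}
\]
Hence $z_1=z_2=:z$. On the fibre $\sigma^{-1}(\dot z(t))$ the scalar product in \eqref{eq:P} does not depend on $u$, so by \eqref{eq:max} both $\dot x_1(t)$ and $\dot x_2(t)$ minimize $\RR(t,\cdot)$ there. Under \ref{U} they agree for almost every $t$, and $x_1=x_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:limited}]
The set
\[
\KK=\{x\in W^{1,2}([0,T],X):\ x(0)=x_0,\ \dot x(t)\in K\text{ for almost every }t\}
\]
is non-empty, bounded, closed and convex, and consists of Lipschitz curves. For $x\in\KK$ and $u\in K$, the function $t\mapsto P(t,x(t),u)$ is Lipschitz with constant $\kappa=(L+M+\Lambda)M$, by \eqref{eq:P} and \ref{R2}. The same is then true of its maximum over $u\in K$, which is $t\mapsto G(t,x(t))$. It remains to find a zero in $\KK$ of
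\[
J[x]=\int_0^T\bigl[G(t,x(t))-P(t,x(t),\dot x(t))\bigr]\dd t,
\]
because the integrand is non-negative. (The term $\RR(t,\dot x(t))$ is at most $\alpha M$. It is measurable since, by \ref{R2}, it is the uniform limit of the measurable functions obtained by freezing the first argument on the intervals of finer and finer partitions.)

\emph{The functional $J$ has a minimum.} Integrating the term $(\sigma x,\sigma\dot x)$, we get
\[
J[x]=\int_0^T\bigl[G(t,x)+\RR(t,\dot x)\bigr]\dd t-\int_0^T(p,\sigma\dot x)\dd t+\tfrac12\abs{\sigma x(T)}^2-\tfrac12\abs{\sigma x_0}^2.
\]
Both $\RR(t,\cdot)$ and $G(t,\cdot)$ are non-negative, convex and lower semicontinuous, the latter as a supremum of continuous affine functions. So the first integral is convex and, by Fatou's lemma, lower semicontinuous for the norm of $W^{1,2}$. The other terms are convex and continuous, and the direct method applies.

\emph{The minimum is zero.} Given $n\geq1$, let $t_k=kT/n$. Starting from $x(0)=x_0$, define $x\in\KK$ successively for $k=0,\dots,n-1$ by
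\[
x(t)=x(t_k)+(t-t_k)u_k\qquad\text{for }t\in[t_k,t_{k+1}],
\]
where $u_k$ maximizes $P(t_k,x(t_k),\cdot)$ on $K$. On this interval the integrand of $J[x]$ is $G(t,x(t))-P(t,x(t),u_k)$, which is $2\kappa$-Lipschitz and vanishes at $t_k$. Hence $0\leq\min_\KK J\leq\kappa T^2/n$ for every $n$.
\end{proof}

\section{Time-dependent and time-independent friction}\label{sec:cor}

We now specialize to the framework of \cite{Gid}. There, a second operator $\pi\colon X\to Y=\R^d$ gives the net translation, and $(\sigma,\pi)\colon X\to Z\times Y$ is a linear homeomorphism with inverse $\chi$. The energy is \eqref{eq:energy}. The regularity of the load is stated for $\ell(t)=\lsh(t)\circ\sigma$, and it passes to $\lsh(t)=\ell(t)\circ\chi(\cdot,0)$.

\begin{corollary}[{\cite[Theorem 4.3]{Gid}}]\label{cor:dep}
Let $\ell\in W^{1,\infty}([0,T],X^*)$. Let $\Psi_0$ and $\RR(t,\cdot)$, $t\in[0,T]$, be convex functions $X\to[0,+\infty)$, positively homogeneous of degree one, with $\Psi_0$ lower semicontinuous and $\RR(t,\cdot)$ continuous. Assume that, for some positive constants $\alpha_*,\alpha^*,\Lambda_0,c_1,c_2,c_\Psi$ and all $s,t\in[0,T]$, $u\in X$,
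\begin{gather}
\alpha_*\Psi_0(u)\leq\RR(t,u)\leq\alpha^*\Psi_0(u),\qquad
\abs{\RR(t,u)-\RR(s,u)}\leq\Lambda_0\abs{t-s}\Psi_0(u),\label{eq:G1}\\
c_1\norm{\pi u}_Y-c_2\norm{\sigma u}_Z\leq\Psi_0(u)\leq c_\Psi\norm{u}_X.\label{eq:G2}
\end{gather}
Assume also that, for almost every $t$, the function $\RR(t,\cdot)$ has exactly one minimizer on each fibre of $\sigma$. Then for every admissible $x_0$ there is a unique solution of \eqref{eq:RIS} with $x(0)=x_0$, and it is Lipschitz.
\end{corollary}

\begin{proof}
Take $\Psi=\alpha_*\Psi_0$. Conditions \ref{R1} and \ref{U} are immediate, and \eqref{eq:G1} is \ref{R2} with $\alpha=\alpha^*/\alpha_*$ and $\Lambda=\Lambda_0/\alpha_*$. Since $u=\chi(\sigma u,\pi u)$ and $\chi$ is bounded, the left inequality in \eqref{eq:G2} gives \ref{R3}. Theorem \ref{th:main} applies.
\end{proof}

\begin{corollary}[{\cite[Theorem 2.2]{Gid}}]\label{cor:indep}
Let $\ell\in\mathcal C^1([0,T],X^*)$. Let $\RR\colon X\to[0,+\infty]$ be proper, convex, lower semicontinuous and positively homogeneous of degree one, with exactly one minimizer on each fibre of $\sigma$. Then the conclusion of Corollary \ref{cor:dep} holds.
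\end{corollary}

\begin{proof}
Choosing $u$ with $\RR(u)<+\infty$, we see that $\RR(0)\leq\lim_{\lambda\downarrow0}\RR(\lambda u)=0$. So \ref{R1}, \ref{R2} and \ref{U} hold with $\Psi=\RR$, $\alpha=1$ and $\Lambda=0$. If \ref{R3} failed, there would be unit vectors $u_n$ with $\sigma u_n\to0$ and $\RR(u_n)\to0$. The sequence $\pi u_n$ is bounded in $\R^d$, so a subsequence of $u_n=\chi(\sigma u_n,\pi u_n)$ would converge to a unit vector $u$ with $\sigma u=0$ and $\RR(u)=0$. Then both $0$ and $u$ would minimize $\RR$ on $\sigma^{-1}(0)$, a contradiction. Theorem \ref{th:main} applies.
\end{proof}

\begin{remark}[The class of uniqueness]
The theorems of \cite{Gid} assert uniqueness among Lipschitz solutions, and we have obtained it among absolutely continuous ones. It does not extend to curves that are only continuous and differentiable almost everywhere, since one could add a translation given by the Cantor function.
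\end{remark}

\section{The role of the assumptions: examples}\label{sec:ex}

The first two examples show that neither coercivity assumption in Section \ref{sec:model} can be dropped. The third is a crawler covered by Theorem \ref{th:main} but by neither corollary.

\begin{example}[Translations without friction]
Let $X=\R^2$, $Z=\R$, $\sigma(z,y)=z$ and
\[
\EE(t,z,y)=\tfrac12z^2-tz,\qquad \RR(w,v)=\Psi(w,v)=\sqrt{w^2+v^2}-v.
\]
Conditions \ref{R1} and \ref{R2} hold, and $x_0=0$ is admissible. Since $\inf_v\RR(w,v)=0$ for every $w$, the net power $(t-z)w-\RR(w,v)$ is bounded above only if $z=t$. A solution would thus have $\dot z=1$ and net power $-\RR(1,\dot y)<0$, contradicting \eqref{eq:max} with $u=0$. So there is no solution.

In particular, the existence statement for semidefinite energies recalled as \cite[Theorem 2.1]{Gid} needs a further hypothesis, such as \ref{R3}. That statement is used in the original proof of Corollary \ref{cor:indep}, but not in ours.
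\end{example}

\begin{example}[The meaning of positive definiteness]\label{ex:definite}
In the framework of Section \ref{sec:cor}, suppose that $\scal{\Ash z}{z}>0$ for $z\neq0$, but that the infimum over unit vectors is zero. Then $\Ash$ is injective and has no bounded inverse, so some $\zeta\in Z^*$ lies outside its range. Take $\lsh(t)=t\zeta$, $x_0=0$ and $\RR(t,u)=\Psi_0(u)=\norm{\pi u}_Y$. All the other hypotheses of both corollaries hold, but \eqref{eq:RIS} requires $2\Ash\sigma x(t)=t\zeta$, which is impossible for $t>0$. Positive definiteness in \cite{Gid} must therefore be read as in Section \ref{sec:model}.
\end{example}

\begin{example}[Hooks and friction manipulation]
Let $X=W^{1,2}(0,1)$, let $Z$ be the subspace of functions with zero mean, and let $\sigma u=u-\int_0^1u\dd\xi$. Take $\scal{\Ash z}{z}=\int_0^1(z')^2\dd\xi$ and any Lipschitz load $\lsh$. Suppose that hooks forbid backward sliding, while the forward friction coefficient $\mu$ is a positive Lipschitz function on $[0,T]\times[0,1]$:
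\[
\RR(t,u)=\begin{cases}\int_0^1\mu(t,\xi)u(\xi)\dd\xi&\text{if }u\geq0\text{ on }[0,1],\\ +\infty&\text{otherwise.}\end{cases}
\]
Then \ref{R1}--\ref{R3} hold, with $\Psi$ given by the same formula with $\min\mu$ in place of $\mu$. For $w\in Z$, the function $v\mapsto\RR(t,w+v)$ is finite exactly when $v\geq-\min w$, and is strictly increasing there. Thus \ref{U} holds too, and each admissible initial state determines a unique solution. Finite-dimensional potentials of this kind are treated in \cite{GidRiv}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AHT} S.~Adly, T.~Haddad and L.~Thibault, Convex sweeping process in the framework of measure differential inclusions and evolution variational inequalities, \emph{Math. Program.} 148 (2014), 5--47.

\bibitem{Bre} H.~Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

\bibitem{BreEke} H.~Brezis and I.~Ekeland, Un principe variationnel associ\'e \`a certaines \'equations paraboliques, \emph{C. R. Acad. Sci. Paris S\'er. A-B} 282 (1976), A971--A974 and A1197--A1198.

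\bibitem{ColGid} G.~Colombo and P.~Gidoni, On the optimal control of rate-independent soft crawlers, arXiv:2002.08395.

\bibitem{CGV} G.~Colombo, P.~Gidoni and E.~Vilches, Stabilization of periodic sweeping processes and asymptotic average velocity for soft locomotors with dry friction, arXiv:2103.03338.

\bibitem{GarVil} J.~G.~Garrido and E.~Vilches, Integral formulations and a Br\'ezis--Ekeland--Nayroles-type principle for prox-regular sweeping processes, arXiv:2603.05376.

\bibitem{Gid} P.~Gidoni, Rate-independent soft crawlers, \emph{Quart. J. Mech. Appl. Math.} 71 (2018), 369--409. Statements are numbered here as in arXiv:1710.08340.

\bibitem{GidRiv} P.~Gidoni and F.~Riva, A vanishing inertia analysis for finite dimensional rate-independent systems with nonautonomous dissipation, and an application to soft crawlers, arXiv:2007.09069.

\bibitem{HJT} T.~Haddad, A.~Jourani and L.~Thibault, Reduction of sweeping process to unconstrained differential inclusion, \emph{Pac. J. Optim.} 4 (2008), 493--512.

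\bibitem{HeiMie} M.~Heida and A.~Mielke, Averaging of time-periodic dissipation potentials in rate-independent processes, \emph{Discrete Contin. Dyn. Syst. Ser. S} 10 (2017), 1303--1327.

\bibitem{Mie} A.~Mielke, Evolution of rate-independent systems, in \emph{Handbook of Differential Equations: Evolutionary Equations}, vol.~2, Elsevier, 2005, 461--559.

\bibitem{Mor} J.-J.~Moreau, Evolution problem associated with a moving convex set in a Hilbert space, \emph{J. Differential Equations} 26 (1977), 347--374.

\bibitem{Nay} B.~Nayroles, Deux th\'eor\`emes de minimum pour certains syst\`emes dissipatifs, \emph{C. R. Acad. Sci. Paris S\'er. A-B} 282 (1976), A1035--A1038.

\bibitem{PRS} A.~Pinzi, F.~Riva and G.~Savar\'e, A direct method for doubly nonlinear equations via convexification in spaces of measures and duality, arXiv:2602.09808.

\bibitem{Ste1} U.~Stefanelli, The Brezis--Ekeland principle for doubly nonlinear equations, \emph{SIAM J. Control Optim.} 47 (2008), 1615--1642.

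\bibitem{Ste2} U.~Stefanelli, A variational principle for hardening elastoplasticity, arXiv:0710.2425.

\bibitem{Thi} L.~Thibault, Sweeping process with regular and nonregular sets, \emph{J. Differential Equations} 193 (2003), 1--26.

\end{thebibliography}

\end{document}
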